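\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\nome}{\mathfrak{q}}
\newcommand{\bb}[1]{\mathbf{#1}}

\begin{document}

\title{The sharp speed limit set by in-flight dissipation in the driven elliptical billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a periodically driven elliptical billiard with a drag force acting between collisions. Simulations have indicated that a force $\eta V^2$ makes the average speed saturate at a level close to $\eta^{-1/2}$ [Oliveira and Robnik, arXiv:1011.0419]. Here we prove that Fermi acceleration is suppressed on every orbit and determine, for small driving amplitudes, the largest speed that can be sustained. Its exact order is $\eta^{-2/3}$, and this order is attained by periodic orbits. For a force $\eta V^r$ the order is $\eta^{-2/(2r-1)}$ if $r>1/2$, whereas for $r<1/2$ there are periodic orbits of arbitrarily large speed. The drag law therefore has a transition at $r=1/2$.
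\end{abstract}

\maketitle

The energy held by a driven mechanical system is decided by the competition between forcing and friction. Billiards with moving walls are among the simplest models of this competition. Without friction they may show Fermi acceleration, an unlimited growth of the energy \cite{fermi}. It was conjectured that chaos in the static table suffices for such growth \cite{lra}, and accelerating orbits were later constructed for tables with a horseshoe \cite{gt}. For a smoothly moving wall the growth is at most exponential \cite{grt}. Although the static ellipse is integrable, acceleration was observed numerically in the driven ellipse too \cite{lenz}. Dettmann, Fain and Turaev proved that unbounded orbits exist once a small quartic deformation is added \cite{dft}.

The effect of dissipation on the driven ellipse has been studied numerically, for inelastic collisions \cite{lb} and for friction during the flight \cite{petri,or}. For a drag force $\eta V^2$ and a driving amplitude $C$, Oliveira and Robnik \cite{or} found that the ensemble average of the speed saturates. They fitted $V_{sat}\propto C^{1/2}$ at fixed $\eta$, and $V_{sat}\propto\eta^{-0.52}$ at fixed $C$. Square-root laws in the dissipation are usually explained by treating successive impacts as uncorrelated; see the review \cite{leonel}. Such arguments do not say whether every orbit is slowed down, how fast an orbit can remain, or which drag laws are strong enough.

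In this Letter we answer these three questions for the model of Ref.~\cite{or}, with proofs. We show that the wall can supply a net speed of order $V^{1/2}$ per period, and no more. We build on Itin and Neishtadt \cite{in}, who described the jumps of the actions of a slowly deformed ellipse at a resonance, and the combination of actions which survives a capture. We also use Arnold's idea that averaging holds for all initial data when the frequency ratio drifts monotonically \cite{arnold}. That condition is not available everywhere in the ellipse, and averaging through resonances near a separatrix leaves out exceptional orbits \cite{no}. The two new steps are an estimate which has no exceptional orbits and a construction of periodic orbits which shows that it is sharp. Periodic orbits were obtained from jumps of an adiabatic invariant, in a different and conservative problem, in Ref.~\cite{nstv}.

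The table is the ellipse with semi-axes
\begin{equation}
a(t)=A_0+C\sin t,\qquad b(t)=B_0+C\sin t,\qquad A_0>B_0>C>0 .
\end{equation}
The particle has position $\bb x$, velocity $\bb V$ and speed $V$. Its motion in flight and at a collision is given by
\begin{equation}
\dot{\bb V}=-\Gamma\bb V,\quad \Gamma=\eta V^{r-1};\qquad
\bb V\mapsto\bb V-2(\bb V\cdot\bb N-V_b)\bb N .
\label{model}
\end{equation}
Here $\bb N$ is the outward unit normal and $V_b$ is the normal velocity of the wall. The case of Ref.~\cite{or} is $r=2$. An orbit means a solution for $t\ge0$ with finitely many collisions in each bounded time interval. Our observable is the largest sustainable speed,
\begin{equation}
V_*(\eta)=\sup_{\rm orbits}\ \limsup_{t\to\infty}V(t).
\end{equation}

We shall prove that for any $A_0>B_0>0$ there is $C_0>0$ such that the following statements hold for $0<C<C_0$.

(i) \emph{If $r>1/2$, there are $K_1,K_2>0$, independent of $\eta$, such that for all small $\eta>0$}
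\begin{equation}
K_1\,\eta^{-2/(2r-1)}\le V_*(\eta)\le K_2\,\eta^{-2/(2r-1)} .
\label{main}
\end{equation}
\emph{The lower bound is attained by orbits of period $2\pi$. For $r=2$ and $0<\eta\le1$, every orbit obeys, whatever its initial speed,}
\begin{equation}
V(t)\le K_2\left[\eta^{-2/3}+(\eta t)^{-1}\right],\qquad t>0 .
\label{uniform}
\end{equation}

(ii) \emph{If $0<r<1/2$, then for every $\eta$ there are periodic orbits with arbitrarily large minimal speed, so that $V_*=\infty$.}

(iii) \emph{If $r=1/2$, then $V_*$ is infinite for small $\eta$ and finite for large $\eta$.}

Below, $K$ denotes large constants which may change from line to line. They depend only on $A_0$ and $B_0$, as do the constants implied by $O$, $\lesssim$ and $\asymp$. The speed is always taken large after $C$ has been fixed. The three statements rest on two facts.

(A) \emph{There is a function $J$ of the state and of time, with $J\asymp V$ at large speeds, such that}
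\begin{equation}
\left|\,\ln\frac{J(t_2)}{J(t_1)}+\int_{t_1}^{t_2}\Gamma\,dt\,\right|\le K\,V(t_1)^{-1/2}
\label{A}
\end{equation}
\emph{on every orbit, provided $0\le t_2-t_1\le2\pi$, $V(t_1)$ is large and $\Gamma\le1$ on $[t_1,t_2]$.}

(B) \emph{There is $\eta_*>0$, depending also on $C$ and $r$, such that for every large $V_0$ with $\eta V_0^{r-1/2}\le\eta_*$ there is an orbit of period $2\pi$ with $V_0/2\le V(t)\le2V_0$.}

To apply (A) for $r>1$ we need a rough bound, which holds for all amplitudes $C<B_0$. Put $\bar C=C/(B_0-C)$, $\bar a=A_0+C$ and $R_0=|\bb V+\bar C\bb x|$. A collision changes $R_0^2$ by
$-4(\bb V\cdot\bb N-V_b)(V_b+\bar C\,\bb x\cdot\bb N)$.
This is not positive, because $|V_b|\le C$ and $\bb x\cdot\bb N\ge B_0-C$. In flight,
$R_0\dot R_0=(\bar C-\Gamma)\,\bb V\cdot(\bb V+\bar C\bb x)$.
The scalar product is at least $R_0(R_0-\bar C\bar a)$, and $V\ge R_0-\bar C\bar a$. Thus $X=R_0-\bar C\bar a$ satisfies $\dot X\le-(\eta X^{r-1}-\bar C)X$ whenever $X>(\bar C/\eta)^{1/(r-1)}$. It follows that $\limsup V\le(\bar C/\eta)^{1/(r-1)}+2\bar C\bar a$, and for $r=2$ that
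\begin{equation}
V(t)\le\frac{\bar C}{\eta}+2\bar C\bar a+\frac1{\eta t}.
\label{rough}
\end{equation}
For $r>1$ and small $C$ and $\eta$ we therefore have $\Gamma\le1$ eventually. For $r\le1$ the inequality $\Gamma\le1$ holds at large speeds in all the cases needed.

Now (i)--(iii) follow; in this paragraph the constants may depend on $r$. While $\Gamma\le1$, a large speed changes by a bounded factor in one period, as Eq.~(\ref{R}) will show. By (A), the change of $\ln J$ in one period is then at most $-\eta J^{r-1}/K+KJ^{-1/2}$. For $r>1/2$ this is below $-\eta J^{r-1}/2K$ once $J$ exceeds a large multiple of $\eta^{-2/(2r-1)}$. Every orbit therefore comes down to this level, and afterwards exceeds it by at most a bounded factor. For $r=1/2$ and large $\eta$ the same argument gives $V_*<\infty$. For $r=2$, Eq.~(\ref{rough}) gives $\Gamma\le1$ from $t=2$ on, and above the level just found $1/J$ grows by at least $\eta/2K$ per period. Together with Eq.~(\ref{rough}) at short times, this proves Eq.~(\ref{uniform}). All the lower bounds are immediate from (B).

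We next bring the model to a convenient form, assuming $\Gamma\le1$. Let $c=(a^2-b^2)^{1/2}$, $\bb z=\bb x/c$ and $d\tau=dt/c^2$, and let a prime denote $d/d\tau$. The velocity $\bb u=\bb z'=c\bb V-\dot c\,\bb x$, of modulus $U$, obeys
\begin{equation}
\bb u'=-\gamma\bb u-c^3(\ddot c+\Gamma\dot c)\,\bb z,\qquad \gamma=c^2\Gamma ,
\label{flight}
\end{equation}
and the collisions remain elastic. The foci are now at rest. In the coordinates $\bb z=(\cosh\xi\cos\theta,\sinh\xi\sin\theta)$ the wall is $\xi=\xi_w(\tau)$, where
\begin{equation}
\xi_w'=(A_0-B_0)\,C\cos t .
\end{equation}
We write $A=\cosh\xi_w$, $B=\sinh\xi_w$, $\beta=B^2$ and $D=\sinh^2\xi+\sin^2\theta$.

The field $\bb w=(A'z_1/A,B'z_2/B)$ carries the wall along. A collision thus reflects $\bb u-\bb w$ specularly and preserves $R=|\bb u-\bb w|$. In flight, with $\hat{\bb u}=(\bb u-\bb w)/R$,
\begin{equation}
(\ln R)'=-\gamma-\hat{\bb u}\cdot(\nabla\bb w)\hat{\bb u}+O(1/R),\qquad \hat{\bb u}'=O(1).
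\label{R}
\end{equation}
This is a form of the exponential bound of Ref.~\cite{grt}. With $\eps=1/V(t_1)$, it gives $U\asymp1/\eps$ throughout one period.

Before treating the moving wall we recall the static one, whose separation of variables is classical \cite{berry,cf,in}. The second integral is $h=[(\bb z\times\bb u)^2-u_2^2]/U^2\in[-1,\beta]$. Rotators have $h>0$, librators have $h<0$, and $h=0$ is the separatrix. The value $h=-1$ is the minor axis. The quantity $s=(\beta-h)^{1/2}$ vanishes for grazing motion. If $d\sigma$ is the arc length divided by $D$, then
\begin{equation}
\Big(\frac{d\theta}{d\sigma}\Big)^2=\frac{(\bb u\cdot\partial_\theta\bb z)^2}{U^2}=h+\sin^2\theta\equiv y,\qquad
\Big(\frac{d\xi}{d\sigma}\Big)^2=\frac{(\bb u\cdot\partial_\xi\bb z)^2}{U^2}=\sinh^2\xi-h .
\label{sep}
\end{equation}
The actions are $\bb I=(I_1,I_2)=U(f,g)$, where
\begin{equation}
f=\int_0^\pi(h+\sin^2\theta)_+^{1/2}d\theta,\qquad g=2\int_0^{\xi_w}(\sinh^2\xi-h)_+^{1/2}d\xi .
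\end{equation}
For $h\ne0$ the function $y(\sigma)$ has period $T=2f_h$ and mean $f/T$, and one chord takes the time $\delta=-2g_h$. The subscript $h$ denotes a derivative.

The substitutions $v=-\sin^2\theta$ and $v=\sinh^2\xi$ turn $T$ and $\delta$ into integrals of $[v(1+v)(v-h)]^{-1/2}$, over $(-1,\min(h,0))$ and $(\max(h,0),\beta)$. The first is a complete elliptic integral, and equals the integral over $(\max(h,0),\infty)$. Hence the rotation number is
\begin{equation}
\nu=\frac\delta T=1-\frac dT,\qquad d=\int_\beta^\infty\frac{dv}{\sqrt{v(1+v)(v-h)}} .
\end{equation}
The function $d$ is positive and analytic for $h<\beta$. Since $(f+g)_h=d/2$, the sum $I_1+I_2$ is smooth across the separatrix. There $T\sim\ln(1/|h|)$ and $T_h\sim-1/h$, so $|\nu_h|\asymp1/(|h|T^2)$. For $h>0$ we have $\nu_h<0$, because $d_h>0$ and $T_h<0$. Near $s=0$, the substitution $v=h+s^2v_1^2$ in $\delta$ shows that $\nu/s$ is a smooth positive function of $(s,\beta)$.

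The phase $\varphi=\sigma/T$ mod $1$, counted from a maximum of $y$, advances by $\nu$ at each collision. In terms of elliptic integrals, $\varphi=F(\chi,k)/2\bb K(k)$. For $h>0$ we have $k^2=1/(1+h)$ and $\chi=\pm(\theta-\pi/2)$. For $h<0$ we have $k^2=1+h$ and $(d\theta/d\sigma,-\cos\theta)=k(\cos\chi,\sin\chi)$, with $\theta$ reflected into $(0,\pi)$. The gradient of $\varphi$ with respect to position and direction is therefore $O(1/|h|)$ near the separatrix, $O(1/k)$ near the minor axis, and bounded elsewhere. Let $\ee(x)=\exp(2\pi ix)$ and let $\nome$ be the nome of $k$. The Fourier series of ${\rm dn}^2$ \cite{dlmf} gives
\begin{equation}
y=\frac fT+\sum_{m\ne0}y_m\,\ee(m\varphi),\qquad y_m=\frac{4\pi^2}{T^2}\frac{|m|\,\nome^{|m|}}{1-\nome^{2|m|}},\qquad \nome\le e^{-1/(KT)} .
\label{fourier}
\end{equation}

The chord leaving the wall at phase $\varphi$ has length $\ell=\int D\,d\sigma\asymp s$. Denoting by $\langle\cdot\rangle$ the average over the phase of the collision, we have
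\begin{equation}
\ell=g+T\int_\varphi^{\varphi+\nu}y\,d\varphi,\qquad \bar\ell\equiv\langle\ell\rangle=g+\nu f=2sAB\,\langle1/D\rangle .
\label{chord}
\end{equation}
For the last form, write each chord as the scalar product of its direction with the difference of its end points, and regroup the terms by collisions. Each collision contributes $2(\bb u\cdot\bb N)(\bb z\cdot\bb N)/U=2sAB/D$.

We shall also need the function
\begin{equation}
\Theta=-2y\nu_h-\frac{\ell}{s^2T},\qquad
\langle\Theta\rangle=-\frac{2s}{T}\,\partial_h\frac{\bar\ell}{s}=-\frac{4sAB}{T}\,\partial_h\langle1/D\rangle ,
\label{Theta}
\end{equation}
where we used $\bar\ell_h=f\nu_h$. The last derivative does not vanish for $h\neq0$. Indeed, the average is taken with the weight $(1-k^2\sin^2\chi)^{-1/2}d\chi$, whose logarithmic derivative in $k^2$ increases with $\sin^2\chi$. For $h>0$ the function $1/D=(1+\beta-\sin^2\chi)^{-1}$ also increases with $\sin^2\chi$, so $\partial\langle1/D\rangle/\partial k^2$ is a positive covariance. For $h<0$ we have $1/D=(1+\beta-k^2\sin^2\chi)^{-1}$. The covariance is then nonnegative, and the explicit dependence on $k^2$ adds a positive term, even at $k=0$. Thus $\langle\Theta\rangle$ has a fixed sign on each side of the separatrix, and $|\langle\Theta\rangle|\asymp s$ away from it.

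We can now write the map for the moving wall. The index $n$ refers to the state just before the $n$th collision, and $\ell_n$ is the next chord of the table frozen at that instant. Suppose $s_n\ge\eps^{1/2}$. The collision preserves $\theta$ and $U^2y$, and adds $-4\xi_w'(s_nU_n-D\xi_w')$ to $U^2$. By Eq.~(\ref{flight}) the flight changes $h$ by $O(\eps^2)$. With $\kappa_n=-2\xi_w's_n/U_n$ we obtain
\begin{align}
\ln(U_{n+1}/U_n)&=\kappa_n-\textstyle\int\Gamma\,dt+O(\eps^2),\label{mapU}\\
h_{n+1}-h_n&=-2\kappa_n\,y(\varphi_n)+O(\eps^2),\label{maph}\\
\tau_{n+1}-\tau_n&=\ell_n/U_n+O(\eps^2),\label{maptau}\\
\varphi_{n+1}-\varphi_n&=\nu_n+O\big((|\xi_w'|\eps+\eps^2)/|h_n|\big).\label{mapphi}
\end{align}
The last line is asserted for $|h_n|\ge\eps^{1/2}/2$ and $h_n\ne-1$. The fixed sign of $y$ in Eq.~(\ref{maph}) agrees with the absence of zeros of the Melnikov function, for $\xi_w'\ne0$, found in Ref.~\cite{dft}.

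To justify the last two lines, evaluate $z_1^2/A^2+z_2^2/B^2-1$ along the flight and divide by the length travelled. For the frozen table the result is an affine function of that length, with slope $\asymp1$ and a zero at $\ell_n$. The true motion perturbs it by $O(|\xi_w'|\eps+\eps^2)$. The next collision point and direction therefore differ from the frozen ones by that amount. In particular $s_{n+1}-s_n=O(\eps)$. Near the minor axis, $z_1$ and $u_1/U$ are $O(k)$, and so are the first components of the normal and of the last term of Eq.~(\ref{flight}). The perturbations of $\cos\theta$ and $d\theta/d\sigma$ then carry an extra factor $k$, which cancels the $1/k$ in the gradient of $\varphi$.

In one step $\xi_w$ changes by $-\kappa_n\ell_n/2s_n+O(\eps^2)$. Away from $h=0$ and $s=0$, Eqs.~(\ref{fourier})--(\ref{maph}) give
\begin{equation}
\bb I_{n+1}-\bb I_n=\kappa_nU_n\sum_{m\ne0}\bb b_m\,\ee(m\varphi_n)-\bb I_n\!\int\Gamma\,dt+O(\eps),\qquad
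\bb b_m=Ty_m\Big(-1,\ \nu-\frac{\ee(m\nu)-1}{2\pi im}\Big).
\label{mapI}
\end{equation}
Note also that $|\kappa_n|\asymp|\xi_w'|(\tau_{n+1}-\tau_n)$. Hence $\sum|\kappa_n|\lesssim C$ over a period, and the times with $|\xi_w'|<\eps^{1/2}$ contribute only $O(\eps^{1/2})$ to this sum. We divide the other times into \emph{$W$-intervals}, on which $\xi_w'$ has one sign and $W\le|\xi_w'|<2W$, with $W=2^j\eps^{1/2}$, $j\ge0$. Their number is bounded for each $W$.

The oscillating sums will be estimated by a variant of van der Corput's test. Consider real sequences $\varphi_n,\nu_n$ on an interval of integers, and let $M\ge1$ be an integer, $L\ge1$ and $0<\mu\le1$. Suppose that $\nu_{n+M}-\nu_n$ has a fixed sign and modulus at least $M\mu$, and that
$\sum(|\varphi_{n+1}-\varphi_n-\nu_n|+|\nu_{n+1}-\nu_n|)\le L$. Then for $m\ne0$
\begin{equation}
\Big|\sum_n\alpha_n\,\ee(m\varphi_n)\Big|\lesssim\|\alpha\|\,m^2ML^2\mu^{-1/2},
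\label{vdc}
\end{equation}
where $\|\alpha\|$ is the maximum of $|\alpha_n|$ plus the total variation of the sequence.

To see this, drop the last $M$ terms and put $\hat\nu_n=M^{-1}\sum_{j=0}^{M-1}\nu_{n+j}$ and $\Phi_n=\sum_{j<n}\hat\nu_j$. The sequence $\hat\nu_n$ is monotone, with steps at least $\mu$ and range at most $L$. So $m\hat\nu_n$ lies within $\mu^{1/2}$ of an integer for $O(|m|L\mu^{-1/2})$ indices, and the other indices form $O(|m|L)$ intervals. The Kusmin--Landau inequality \cite{gk} bounds $\sum\ee(x_n)$ by $O(1/\rho)$ if the increments of $x_n$ are monotone and stay in one interval $[l+\rho,l+1-\rho]$ with $l$ an integer. All partial sums of $\ee(m\Phi_n)$ are thus $O(|m|L\mu^{-1/2})$. The variation of $\varphi_n-\Phi_n$ is at most $ML$, and summation by parts gives Eq.~(\ref{vdc}).

Let us find where $\nu$ drifts monotonically in this sense. Fix a small $h_0>0$, independent of $C$, and consider $|h|\ge h_0/2$. There $\nu\asymp s$, and since $\partial\nu/\partial\xi_w=2/(sT)$,
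\begin{equation}
\nu_{n+1}-\nu_n=\kappa_n\Theta(\varphi_n)+O(\eps^2s_n^{-3}).
\end{equation}
The Fourier coefficients of $\Theta$ satisfy $|\Theta_j|\lesssim s^{-1}e^{-|j|/K}$. We may therefore fix an integer $Q$ such that those with $|j|>\max(Q,1/2\nu)$ have total modulus at most $|\langle\Theta\rangle|/4$. For small $s$ this holds because $1/2\nu$ is large, and for the other $s$ because $Q$ is large.

Let $\mathcal F$ be the set of fractions in $[0,1]$ with denominator at most $Q$, and let $\rho(\nu)$ be the distance from $\nu$ to $\mathcal F$. If $\rho(\nu)\ge\rho$, then $s\gtrsim\rho$, and for each remaining $j\neq0$ the number $j\nu$ is at least $\rho$ away from the integers. These harmonics contribute $O(1/Ms\rho)$ to the average of $\Theta$ over $M$ steps of the rotation by $\nu$. For $M=\lceil K\rho^{-3}\rceil$ that average is thus within $|\langle\Theta\rangle|/2$ of $\langle\Theta\rangle$. Replacing $M$ true steps by the rotation, with frozen coefficients, causes an error $O(\eps^2\rho^{-K})$ in $\nu_{n+M}-\nu_n$. Consequently, inside a $W$-interval,
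\begin{equation}
\rho(\nu_n)\ge\rho\ge|\ln\eps|^{-3}\quad\Longrightarrow\quad
\pm(\nu_{n+M}-\nu_n)\gtrsim MW\eps\rho^2 ,
\label{drift}
\end{equation}
where the sign is that of $\kappa\langle\Theta\rangle$.

An orbit can therefore linger only at $\mathcal F$ or near the separatrix, and we choose $J$ so that this does no harm. The ratio $x=I_2/(I_1+I_2)\in[0,1]$ decreases strictly with $h$. For the table with $C=0$, only finitely many $h$ with $|h|\ge h_0/2$ have $\nu\in\mathcal F$. This is because $\nu$ is monotone for $h>0$, and analytic and nonconstant on $[-1,0)$. Add $h=0$, where $\nu=1$, to this list, and call the corresponding values $x_*$ and $\nu_*$. We take $J$ to be $I_1+I_2$ times any smooth positive function of $x$ such that, near each $x_*$,
\begin{equation}
J=\nu_*I_1+I_2\quad\text{if }\nu_*>0,\qquad J=I_1\quad\text{if }\nu_*=0 .
\label{J}
\end{equation}
By compactness there is $0<\rho_0\le1/(4Q^2)$ such that, for small $C$, Eq.~(\ref{J}) holds wherever $|h|\ge3h_0/4$ and $|\nu-\nu_*|\le\rho_0$ with $\nu_*\in\mathcal F$. Also $J=I_1+I_2$ near $h=0$.

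It follows that $J/U$ is a smooth positive function of $(h,\beta)$ everywhere. For $s_n\ge\eps^{1/2}$, Taylor's formula gives
\begin{equation}
\ln\frac{J_{n+1}}{J_n}+\int\Gamma\,dt=\kappa_n\Lambda+O(\eps^2),\qquad
\Lambda=\sum_{m\ne0}\Lambda_m\,\ee(m\varphi_n),\quad \Lambda_m=\frac UJ\,\nabla_{\bb I}J\cdot\bb b_m .
\label{mapJ}
\end{equation}
Here $\Lambda$ is a bounded continuous function of the state, and the series represents it for $h\ne0$. It vanishes on the minor axis, which is invariant, so we may leave that orbit aside. By Eq.~(\ref{maph}), for small $C$ an orbit cannot cross the strip $3h_0/4\le|h|\le h_0$ in one period. The proof of (A) thus splits into two cases.

\emph{Suppose first that $|h|\le h_0$ throughout.} There are $O(1/\eps)$ collisions, so we must show that $\sum\kappa_n\Lambda=O(\eps^{1/2})$. Take one of the at most three intervals on which $\xi_w'$ keeps its sign. By Eq.~(\ref{maph}), $h_n=\tilde h_n+O(\eps)$, where $\tilde h_n$ is monotone with increments $-2\kappa_ny$. Near $h=0$,
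\begin{equation}
(f+g)\Lambda=f+g-\ell-yd=\int_{\sigma-d}^{\sigma}[y(\sigma_1)-y(\sigma)]\,d\sigma_1 .
\end{equation}
By Eq.~(\ref{sep}), $\sin^2\theta+|h|$ changes by a bounded factor in a bounded time $\sigma$. Hence $|\Lambda|\lesssim y+|h|$, and by continuity this holds at $h=0$ as well. The collisions with $|\tilde h_n|\le\eps^{1/2}$ then contribute $O(\eps^{1/2})$, since the sum of $2|\kappa_n|y$ is the variation of $\tilde h_n$. This is true however long the orbit stays near the major axis.

Divide the other collisions of the $W$-intervals into blocks $H\le\pm\tilde h_n<2H$, with $H=2^j\eps^{1/2}$. In a block $T\asymp\ln(1/H)$, and the phase moves by $-d/T+O(\eps^{1/2})$ mod $1$ per step. Within $M\asymp T$ steps it comes within $O(1/T)$ of an integer, where $y\gtrsim1$. So $|h_{n+M}-h_n|\gtrsim W\eps$, and this changes $\nu$ by at least $W\eps/(KHT^2)$ in a fixed direction. The motion of the wall changes $\nu$ by $O(W\eps)$, which is negligible in comparison if $h_0$ was chosen small.

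The bound on $h_{n+M}-h_n$ also gives $\sum|\kappa_n|\lesssim TH$ over the block. By Eq.~(\ref{mapphi}) we may then use Eq.~(\ref{vdc}) with $\mu\asymp W\eps/(HT^3)$ and $L\asymp T$. Equation (\ref{fourier}) gives $\|\kappa\Lambda_m\|\lesssim W\eps(|m|T)^Ke^{-|m|/(KT)}$, because a derivative in $h$ costs a factor $1/H$ and the variation of $h$ is $O(H)$. After summation over $m$, the block contributes
\begin{equation}
O\big((W\eps H)^{1/2}\ln^K(1/H)\big).
\end{equation}
The sum over the dyadic values of $W$ and $H$ is $O(\eps^{1/2})$, as required.

\emph{Suppose now that $|h|\ge3h_0/4$ throughout.} Cut the period into $O(\eps^{-1/2})$ pieces of duration at most $\eps^{1/2}$. Call a piece grazing if it contains a collision with $s<\eps^{1/2}$. We first show that such a piece contributes $O(\eps)$ to the left side of Eq.~(\ref{A}).

Let $S^2=\beta-h$, with $h$ computed from the direction $\hat{\bb u}$. It is continuous at collisions, where $S=s+O(\eps)$. It is a smooth nonnegative function of $(z_1/A,z_2/B)$, $\hat{\bb u}$ and $\tau$. Motion along $\hat{\bb u}$ does not change it, and motion along $\bb w$ does not change its first argument. A nonnegative function with bounded second derivative has first derivative bounded by a multiple of its square root. Applying this in $\hat{\bb u}$ and $\tau$ gives $|(S^2)'|\lesssim S$. Hence $S\lesssim\eps^{1/2}$ throughout a grazing piece.

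By Eq.~(\ref{sep}), the particle is then within $O(\eps)$ of the wall, and its direction is within $O(\eps^{1/2})$ of the tangent. Take $D=\beta+\sin^2\theta$, and evaluate $f$ and $T$ at $h=\beta$. Then $J=Rf\,[1+O(\eps)]$ and $\theta'=\pm RD^{-1/2}[1+O(\eps)]$ with a fixed sign. Equation (\ref{R}) becomes
\begin{equation}
(\ln Rf)'+\gamma=\frac{\beta'}2\Big(\frac Tf-\frac1D\Big)+O(\eps^{1/2})
=\pm\Big(\frac YR\Big)'+O(\eps^{1/2}),\qquad
Y=\frac{\beta'}2\int_0^\theta\Big(\frac Tf D^{1/2}-D^{-1/2}\Big)d\theta .
\end{equation}
The function $Y$ is periodic in $\theta$, since $f=\int_0^\pi D^{1/2}d\theta$ and $T=\int_0^\pi D^{-1/2}d\theta$. Integration over the piece gives $O(\eps)$.

Each of the other pieces has $O(1/\eps)$ collisions, so the errors of Eq.~(\ref{mapJ}) and the incomplete flights at its ends contribute $O(\eps)$. The coefficients $\Lambda_m$ and their derivatives in $(s,\beta)$ are $O(e^{-|m|/K})$, and we may discard $|m|>\ln^2\eps$. Choose a smooth cutoff $\chi_m(\nu)$, with derivative $O(|m|)$, equal to $1$ for $\rho(\nu)\le\rho_0/(2|m|)$ and to $0$ for $\rho(\nu)\ge\rho_0/|m|$. The function
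\begin{equation}
G_m=\frac{\chi_m\,s\,\Lambda_m}{\ee(m\nu)-1}
\end{equation}
has no singularity. Near $\nu_*=0$ this is due to the factor $s$. Near $\nu_*>0$, Eq.~(\ref{J}) makes $\Lambda_m$ proportional to $\nu-\nu_*-[\ee(m\nu)-1]/2\pi im$. The denominator there either has a simple zero at $\nu_*$ or is bounded away from zero. Thus $G_m$ and its derivatives in $(s,\beta)$ are also $O(e^{-|m|/K})$. With $\Psi_n=-2\xi_w'G_m\,\ee(m\varphi_n)/U_n$ we get
\begin{equation}
\kappa_n\chi_m\Lambda_m\,\ee(m\varphi_n)=\Psi_{n+1}-\Psi_n+O(\eps^2e^{-|m|/K}).
\label{telescope}
\end{equation}
These terms sum to $O(\eps)$ on each piece. All the contributions found so far therefore total $O(\eps^{1/2})$.

There remain the terms with the factor $1-\chi_m$, which vanish on the grazing pieces. Fix $m$, a $W$-interval and a gap of $\mathcal F$, and put $\rho=\rho_0/(4|m|)$. Take the first and the last collision at which $\nu_n$ lies in this gap with $\rho(\nu_n)\ge2\rho$. Between them $\nu_n$ stays in the gap with $\rho(\nu_n)\ge\rho$. Otherwise it would cross one of the two strips $\rho\le\rho(\nu)\le2\rho$ in both directions. That contradicts Eq.~(\ref{drift}), since $M$ steps move $\nu$ by only $O(M\eps)\ll\rho$.

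On this interval there are $O(|m|/\eps)$ collisions, and Eq.~(\ref{vdc}) applies with $M\asymp|m|^3$, $\mu\asymp W\eps/m^2$, $L\asymp|m|$ and $\|\alpha\|\lesssim W\eps\,e^{-|m|/K}$. The resulting bound is $O\big((W\eps)^{1/2}e^{-|m|/K}\big)$. Its sum over the gaps, $m$ and $W$ is $O(\eps^{1/2})$. This completes the proof of (A).

We turn to the periodic orbits of (B). They will cross two resonances twice per period, and the four jumps of the actions will make up for the drag. Now $\eps=1/V_0$, and $O_C(1)$ denotes a quantity which stays bounded as $V_0\to\infty$ at fixed $C$. We use counterclockwise rotators with $\nu$ near $1/2$, for which we may assume $h>h_0$. The energy $E(\bb I,\tau)=U^2/2$ is homogeneous of degree two in $\bb I$. Since $\nu\,dI_1+dI_2=\bar\ell\,dU$ at fixed $\tau$,
\begin{equation}
\nabla_{\bb I}E=\Omega\,(\nu,1),\qquad\Omega=U/\bar\ell .
\end{equation}
Take reference actions $\bb I^0=V_0\hat{\bb I}$, normalized so that $U=cV_0$ at $t=\tau=0$, and put $\nu^0(\tau)=\nu(\bb I^0,\tau)$. At fixed actions, $\partial\nu/\partial\xi_w=-2s\langle\Theta\rangle/\bar\ell\ne0$. Hence $\nu^0$ is a monotone function of $\sin t$, and to leading order its oscillation is a nonzero multiple of $C\sin t$.

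For a large odd $q$, let $q_1=q$, $q_2=q+2$, $p_i=(q_i-1)/2$ and $\nu^{(i)}=p_i/q_i$. These two fractions differ by $1/q_1q_2$. Choose $q\asymp C^{-1/2}$ and the direction of $\hat{\bb I}$ so that the range of $\nu^0$ is centred between them and has length $[3/2+o(1)]/q_1q_2$ as $C\to0$. In each quarter $(j-1)\pi/2<t<j\pi/2$, $\nu^0$ then meets exactly one of the two fractions, at a time $\tau_j^*$ with $|\sin t|=2/3+o(1)$. We write $i=i(j)$ for its label and put $\bb k_j=(1,-\nu^{(i)})$. Each label occurs twice.

The range of $\nu^0$ lies strictly inside the interval $\mathcal N$ which extends $1/(3q_1q_2)$ beyond the two fractions. Any other fraction $p/m$ satisfies $|p/m-\nu^{(i)}|\ge1/(mq_i)$, so it can belong to $\mathcal N$ only if $m>2q$. Let $\nome_0$ be the largest nome for $\nu\in\mathcal N$, and put $\lambda=\nome_0^{\,q}$. This number is exponentially small in $q$. The nome varies by only $O(q^{-2})$, so $y_{q_i}\asymp q\lambda$. We choose $\eta_*$ so small that the drag terms of Eq.~(\ref{mapI}) sum to at most $\lambda^2V_0^{1/2}$ over a period.

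Let $\boldsymbol\vartheta^0=(\varphi^0,n^0)=\int_0^\tau\nabla_{\bb I}E(\bb I^0,\tau_1)\,d\tau_1$. We lift $\varphi$ to the real line, so that one turn around the table adds $2$, and describe the $n$th collision by
\begin{equation}
\delta\bb I_n=V_0^{-1/2}(\bb I_n-\bb I^0),\qquad
\delta\boldsymbol\vartheta_n=V_0^{-1/2}\big[(\varphi_n,n)-\boldsymbol\vartheta^0(\tau_n)\big].
\end{equation}
For given $n$ these four numbers determine the state and the time.

While $\nu\in\mathcal N$ we have $\rho(\nu)\gtrsim1/q$. By Eqs.~(\ref{vdc}) and (\ref{drift}), summed over the $W$-intervals, the harmonic $m$ of Eq.~(\ref{mapI}) changes $\delta\bb I$ by at most $(q|m|)^K\nome_0^{|m|}$ on any part of a period. The harmonics $|m|\ge2q$ thus contribute $O(q^K\lambda^2)$. A harmonic for which $m\nu$ stays away from the integers telescopes as in Eq.~(\ref{telescope}), and contributes $V_0^{-1/2}O_C(1)$. In the $j$th quarter this leaves only $m=\pm q_i$, which contribute $O(q^K\lambda)$. In particular, an orbit segment starting with $|\delta\bb I|\le\lambda$ has $\nu_n-\nu^0(\tau_n)\to0$ as $V_0\to\infty$, and so does remain in $\mathcal N$.

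For the angles, Eq.~(\ref{maptau}) gives $\nabla_{\bb I}E\,(\tau_{n+1}-\tau_n)=(\nu_n,1)\,\ell_n/\bar\ell+O(\eps)$. By Eq.~(\ref{chord}), $\ell-\bar\ell$ is the difference of the values of a periodic function at $\varphi+\nu$ and at $\varphi$. It therefore telescopes with an error $O(\eps)$ per step. Let $\mathsf H(\tau)$ be the Hessian of $E$ at $\bb I^0$, which does not depend on $V_0$. Expanding $\nabla_{\bb I}E$ about $\bb I^0$, we find
\begin{equation}
\delta\boldsymbol\vartheta_{n_2}-\delta\boldsymbol\vartheta_{n_1}=\int_{\tau_{n_1}}^{\tau_{n_2}}\mathsf H\,\delta\bb I\,d\tau+V_0^{-1/2}O_C(1).
\label{angles}
\end{equation}

We now start one orbit segment at each of the four crossings. Give its starting collision the index $n_j^*$, the integer nearest to $n^0(\tau_j^*)$. At this collision prescribe the vector $\delta\bb I=\boldsymbol\iota_j$, the second component $\zeta_j$ of $\delta\boldsymbol\vartheta$, and the resonant phase $\psi_j=q_i\varphi-p_in_j^*$. We take $|\boldsymbol\iota_j|,|\zeta_j|\le\lambda$, and $\psi_j$ within distance $1$ of the value of $q_i\varphi^0-p_in^0$ at $\tau_j^*$. The latter function is stationary at $\tau_j^*$, so at the start
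$\delta\boldsymbol\vartheta=\zeta_j(\nu^{(i)},1)+V_0^{-1/2}O_C(1)$.
Follow the exact dynamics forwards and backwards, up to the indices nearest to the values of $n^0$ at the ends of the quarter.

The contribution of $m=\pm q_i$ is a Fresnel sum. Put $N_*=\lambda^{-1/3}V_0^{1/2}$ and $\omega_j=q_i(\nu^0)'/\Omega$, evaluated at $\tau_j^*$, so that $|\omega_j|\asymp\eps/q$. Both $\delta\bb I$ and $\delta\boldsymbol\vartheta$ are $O(q^K\lambda)$. For $|n-n_j^*|\le N_*$ this gives
$q_i\nu_n-p_i=\omega_j(n-n_j^*)+O(q^K\lambda\eps^{1/2})$, and hence
\begin{equation}
q_i\varphi_n-p_in=\psi_j+\tfrac12\omega_j(n-n_j^*)^2+O(q^K\lambda^{2/3}).
\end{equation}
The sum of $\ee(q_i\varphi_n)$ over either half of this range is therefore
\begin{equation}
\tfrac12|\omega_j|^{-1/2}\,\ee\big(\psi_j+\tfrac18\,{\rm sgn}\,\omega_j\big)+O(q^K\lambda^{1/3}V_0^{1/2}).
\end{equation}
The error includes the tail $O(1/|\omega_j|N_*)$ of the Fresnel integral. On this range the coefficient $\kappa U\bb b_{\pm q_i}$ tends to $2\xi_w'sTy_{q_i}\bb k_j$ as $V_0\to\infty$.

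For $|n-n_j^*|>N_*$ we have $|\ee(q_i\nu_n)-1|\ge q^{-K}|n-n_j^*|\eps$, and we telescope again. The boundary terms in the sum for $\bb I$ are $O(q^K\lambda V_0/N_*)$, and the error per step is $O(q^K\lambda V_0/|n-n_j^*|^2)$. These indices thus change $\delta\bb I$ by $O(q^K\lambda^{4/3})$. Altogether, for $|n-n_j^*|\ge N_*$,
\begin{equation}
\delta\bb I_n=\boldsymbol\iota_j+\tfrac12Z_j\bb k_j\,{\rm sgn}(n-n_j^*)+O(q^K\lambda^{4/3}),\qquad
Z_j=\mathcal A_j\cos\big(2\pi\psi_j+\tfrac\pi4\,{\rm sgn}\,\omega_j\big).
\label{jump}
\end{equation}
Here $\mathcal A_j=4\xi_w'sTy_{q_i}(|\omega_j|V_0)^{-1/2}$ is evaluated on the reference motion, and $|\mathcal A_j|\ge q^{-K}\lambda$. Choosing a branch of the inverse cosine, we may use $Z_j$ as an unknown in place of $\psi_j$. We let the vector $\bb X=(\boldsymbol\iota_j,Z_j,\zeta_j)_{j=1}^4\in\mathbb R^{16}$ range over the ball $|\bb X|\le\lambda^{7/6}$.

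Let $\mathcal M(\bb X)\in\mathbb R^{16}$ be the mismatch of $(\delta\bb I,\delta\boldsymbol\vartheta)$ at the four junctions of the segments. At the last junction we compare with the first segment shifted by one period in time, and by the even integer nearest to the increment of $\varphi^0$ in phase. Rounding the increments of $\varphi^0$ and $n^0$ costs only $O(V_0^{-1/2})$. The map $\mathcal M$ is continuous because all collisions are transversal. A zero of $\mathcal M$ is an exact orbit of period $2\pi$. By Eqs.~(\ref{angles}) and (\ref{jump}), for large $V_0$,
\begin{equation}
\mathcal M(\bb X)=\mathcal L\bb X+O(q^K\lambda^{4/3}).
\label{mismatch}
\end{equation}
The linear map $\mathcal L$ gives the jumps at the ends of the quarters of the functions defined on the $j$th quarter by
\begin{equation}
\bb j(\tau)=\boldsymbol\iota_j+\tfrac12Z_j\bb k_j\,{\rm sgn}(\tau-\tau_j^*),\qquad
\boldsymbol\phi(\tau)=\zeta_j(\nu^{(i)},1)+\int_{\tau_j^*}^\tau\mathsf H\,\bb j\,d\tau_1 .
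\end{equation}

It remains to invert $\mathcal L$. Let $\mathcal V$ be the space of periodic vector step functions whose only jumps occur at the times $\tau_j^*$ and are parallel to $\bb k_j$. The two jump directions are independent, so the two jumps with the same label must cancel. A basis of $\mathcal V$ thus consists of the constants $\hat{\bb I}$ and $\bb k=(1,-1/2)$, and of the two vectors $(1,-\nu^{(i)})$, each multiplied by the indicator of an arc between its two crossings.

The form $\oint\bb v_1\cdot\mathsf H\bb v_2\,d\tau$ is nondegenerate on $\mathcal V$, uniformly for small $C$. Indeed, as $C\to0$ both jump directions tend to $\bb k$, and $\mathsf H$ tends to the constant Hessian of the static table at $\nu=1/2$. For that matrix, homogeneity gives $\hat{\bb I}\cdot\mathsf H\hat{\bb I}>0$ and $\hat{\bb I}\cdot\mathsf H\bb k=0$. Also $\bb k\cdot\mathsf H\bb k=\Omega\,\bb k\cdot\nabla_{\bb I}\nu\ne0$, because $\nu_h\ne0$ and $\bb k$ is not parallel to $\hat{\bb I}$. The limiting matrix of the form is therefore block diagonal. One block is a positive number. The other is a nonzero multiple of the Gram matrix of three independent functions, namely $1$ and the indicators of $\sin t>2/3$ and $\sin t>-2/3$.

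Suppose now that $|\mathcal L\bb X|\le1$. The jumps of $\bb j$ over a period add up to zero, and the two jump directions make an angle $\asymp C$. So the two $Z_j$ with the same label cancel up to $O(1/C)$, and $\bb j=\bb v+O(1/C)$ for some $\bb v\in\mathcal V$. For any $\bb v_1\in\mathcal V$, integration by parts gives
\begin{equation}
\oint\bb v_1\cdot\mathsf H\,\bb j\,d\tau=\oint\bb v_1\cdot\boldsymbol\phi'\,d\tau=O(\max|\bb v_1|),
\end{equation}
since $\bb k_j\cdot\boldsymbol\phi(\tau_j^*)=0$. By nondegeneracy $\bb v=O(1/C)$. Hence $\bb j$ and the variation of $\boldsymbol\phi$ are $O(1/C)$. The conditions $\bb k_j\cdot\boldsymbol\phi(\tau_j^*)=0$ for the two directions then give $\boldsymbol\phi=O(1/C^2)$. Thus $\mathcal L$ is invertible, with $\|\mathcal L^{-1}\|\lesssim C^{-2}\lesssim q^4$.

By Eq.~(\ref{mismatch}), the continuous map $\bb X\mapsto\bb X-\mathcal L^{-1}\mathcal M(\bb X)$ takes values of size $O(q^K\lambda^{4/3})$. Since $\lambda$ is exponentially small in $q$, for small $C$ it sends the ball $|\bb X|\le\lambda^{7/6}$ into itself. Brouwer's theorem gives a fixed point, which is a zero of $\mathcal M$. The speed on the resulting periodic orbit is $V_0[1+O(C)]$. This proves (B), and with it (i)--(iii).

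To conclude, we have shown that quadratic drag suppresses Fermi acceleration on every orbit of the driven elliptical billiard, at every amplitude, by Eq.~(\ref{rough}). For small amplitudes the largest sustainable speed has exact order $\eta^{-2/3}$, and the power laws that impose a speed limit are separated from those that do not by the exponent $r=1/2$. Without drag, Eq.~(\ref{A}) shows that $J^{1/2}$ gains at most a constant per period. Every orbit of the weakly driven ellipse then has $V(t)=O(t^2)$, in place of the general exponential bound.

Two consequences concern the scaling laws of Ref.~\cite{or}. The exponent close to $-1/2$ measured there cannot hold for all orbits. Moreover, Eq.~(\ref{rough}) bounds $V_{sat}$ by a multiple of $C$ at fixed $\eta$, so the law $V_{sat}\propto C^{1/2}$ cannot persist as $C\to0$. We have not computed $C_0$, and we do not claim that the periodic orbits are attracting. For the ensemble average our result is the upper bound $V_{sat}\le K_2\eta^{-2/3}$, which is compatible with the measured exponent. The exponent for typical orbits is not determined here.

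\end{document}
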